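\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gen}{\mathscr{L}_{\epsilon}}
\newcommand{\adj}{\mathscr{L}_{\epsilon}^{*}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\tx}{\widetilde{\bm{x}}_{\epsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
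\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fg}{\mathbf{g}}
\newcommand{\fh}{\mathbf{h}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\ry}{r_{\mathbf{y}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A Short Proof of Markov Chain Convergence]{Markov Chain
Convergence for Non-reversible Metastable Diffusions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns small-noise non-reversible diffusions that
preserve the Gibbs measure of a Morse potential. Lee and Seo \cite{LS2}
proved that, on the Eyring--Kramers time scale, the motion of such a
diffusion among its deepest valleys converges to a Markov chain. We give
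a short self-contained proof of their theorem, under the same hypotheses
and for every initial distribution on a valley. The jump rates come from
a dominated convergence argument at each saddle point, supported by a
bound from the maximum principle. Convergence of paths is then read off
from the resolvent, with no tightness criterion and no martingale
problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $U\in C^{2}(\R^{d})$ be a Morse function, and let
$\bl\in C^{1}(\R^{d},\R^{d})$ be divergence-free and orthogonal to
$\nabla U$. The subject of this article is the behavior, as
$\epsilon\to0$, of the solution to
\begin{equation}\label{e_sde}
d\bx_{\epsilon}(t)\,=\,-(\nabla U+\bl)(\bx_{\epsilon}(t))\,dt
+\sqrt{2\epsilon}\,d\bm{w}_{t}\;,
\end{equation}
where $\bm{w}$ is a standard Brownian motion. This process preserves the
measure $e^{-U/\epsilon}d\bx$, and it is reversible only when $\bl=0$.
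It rests for exponentially long times near the minima of $U$. Lee and
Seo \cite[Theorem 3.5]{LS2} showed that its successive transitions among
the deepest valleys converge, after a time rescaling, to an explicit
Markov chain.

\subsubsection*{Contribution of the article}

We give a simpler proof of this theorem. As in \cite{LS2}, we study the
solution $\phi_{\epsilon}$ of a resolvent equation. One has to show that
$\phi_{\epsilon}$ is nearly constant on each well, identify the
constants, and deduce the convergence of paths. We shorten each step.
Below, $H$ is the height of the saddle points between the wells.

\begin{enumerate}
\item \emph{Flatness.} In \cite{LS2}, this step is referred to
\cite[Section 4]{RS}. We prove flatness on compact subsets of a well,
where crude bounds suffice, and extend it to the whole well by comparison
with the single barrier $e^{(U-H)/2\epsilon}$. The resulting bound is
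already effective at distance $R\sqrt{\epsilon}$ from a saddle point,
with $R$ large but fixed (Proposition \ref{p_flat}).

\item \emph{Identification.} This is the longest part of \cite{LS2}.
There, an error-function profile is placed in a box of size
$\sqrt{\epsilon\log(1/\epsilon)}$. The profile is oblique to the box and
has to be patched in boundary layers. The Eyring--Kramers constant is
assembled from integrals over the faces and the layers, with the help of
nine results from \cite[Section 8]{LS1}. We instead truncate the
derivative of the profile at distance $R\sqrt{\epsilon}$, and
\emph{the truncation error itself produces the constant}. After
rescaling, this error converges in $L^{1}$ to two explicit bumps of
opposite mass, one on each side of the saddle point. Step (1) gives the
value of $\phi_{\epsilon}$ on each bump (Lemma \ref{l_saddle}). No
boundary term appears.

\item \emph{Convergence of paths.} In \cite{LS2}, the martingale argument
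of \cite{LMS} is adapted to diffusions. We choose the data of the
resolvent equation to vanish on the starting valley. The solution then
gives the joint Laplace transform of the time and the destination of the
next transition, and the strong Markov property finishes the proof
(Section \ref{sec43}).
\end{enumerate}

Only textbook results are quoted in the proof. In particular, no lemma of
\cite{LMS,LS1,LS2,RS} is used.

\subsubsection*{Earlier work and borrowed ideas}

The exponential order of the transition times is given by the theory of
Freidlin and Wentzell \cite{FW}. The sharp prefactor was obtained in
\cite{BEGK} for $\bl=0$ and in \cite{LS1} for \eqref{e_sde}, and the
small eigenvalues of the generator were computed in \cite{LM}. The
description of metastability by the order process is due to Beltr\'an and
Landim \cite{BL}. Rezakhanlou and Seo \cite{RS} proved its convergence
for $\bl=0$, building on \cite{ET,ST}, and the resolvent approach is due
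to Landim, Marcondes and Seo \cite{LMS}. After \cite{LS2}, Landim, Lee
and Seo \cite{LLS1,LLS2} described all the time scales of \eqref{e_sde}.
Their much broader analysis uses mixing estimates and an induction over
the scales, and it assumes $U\in C^{3}$, $\bl\in C^{2}$ and a condition
on heteroclinic orbits. Kim and Lee \cite{KL} recently extended the
resolvent criterion to countably many valleys.

Several ingredients of our proof are taken from earlier work. The scheme
consisting of an energy estimate, flatness and a test function is that of
\cite{RS,LS2}. The oblique profile and the linear algebra behind it appear
in \cite{LM,LS1}. Putting a cutoff under the integral that defines the
profile, and gluing above the level $H$, follows the quasimodes of
Le Peutrec and Michel \cite{LM}, who cut off at a distance independent of
$\epsilon$. Flatness estimates go back at least to \cite{DF,Day}, and
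exponential barriers are a standard tool for such equations; see, e.g.,
\cite{IS}. Stopping the resolvent at the next transition is used in
\cite{LMS} to prove tightness, and describing metastability through the
law of the exit time is the viewpoint of \cite{CGOV}. What we add is the
truncation on the scale $\sqrt{\epsilon}$, paired with a barrier estimate
that reaches this scale, and the choice of data in step (3).

\subsubsection*{Remarks on the scope}

On the scale $\sqrt{\epsilon}$, Taylor expansions with little-$o$
remainders suffice, so we need no regularity beyond $U\in C^{2}$ and
$\bl\in C^{1}$. Since all our estimates are local, the proof also covers
disconnected sublevel sets, an extension that is outlined in \cite{LS2}.
We do not address the rate of convergence, which is the subject of a
remark in \cite{LS2} but is not part of the theorem.

\section{Model}\label{sec2}

This section fixes the hypotheses and records the standard facts that we
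use.

\subsubsection*{Assumptions on $U$ and $\bl$}

As in \cite{LS2}, the function $U\in C^{2}(\R^{d})$ has only
non-degenerate critical points, and
\begin{equation}\label{e_growth}
\frac{U(\bx)}{|\bx|}\to\infty\;,\qquad
\frac{\bx}{|\bx|}\cdot\nabla U(\bx)\to\infty\;,\qquad
|\nabla U(\bx)|-2\Delta U(\bx)\to\infty
\end{equation}
as $|\bx|\to\infty$. Thus $U$ has finitely many critical points. The
field $\bl\in C^{1}(\R^{d},\R^{d})$ satisfies
\begin{equation}\label{e_ell}
\nabla U\cdot\bl\,\equiv\,0\qquad\text{and}\qquad
\nabla\cdot\bl\,\equiv\,0\;.
\end{equation}

\subsubsection*{Generator and duality}

Set
\[
\gen\,=\,\epsilon\Delta-(\nabla U+\bl)\cdot\nabla\;,\qquad
\adj\,=\,\epsilon\Delta-(\nabla U-\bl)\cdot\nabla\;.
\]
The first operator generates \eqref{e_sde}. By \eqref{e_ell}, the field
$e^{-U/\epsilon}\bl$ is divergence-free, so integration by parts gives
\begin{equation}\label{e_dual}
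\int Q\,(\gen u)\,e^{-U/\epsilon}\,d\bx
\,=\,\int u\,(\adj Q)\,e^{-U/\epsilon}\,d\bx
\qquad\text{for }u\in C^{2}(\R^{d}),\ Q\in C_{c}^{2}(\R^{d})\;.
\end{equation}
By \eqref{e_growth}, $\gen U=\epsilon\Delta U-|\nabla U|^{2}$ tends to
$-\infty$ at infinity. Hence the process does not explode and is positive
recurrent \cite[Chapters 3 and 4]{Kh}; in particular, it spends an
infinite time in every ball. We write $\E_{\bx}^{\epsilon}$ for the
expectation when it starts at $\bx$.

\subsubsection*{Two facts from elliptic theory}

Besides the weak maximum principle, we use the following.

\smallskip
\noindent\textbf{(E1)} \emph{For $G\in C_{c}^{\infty}(\R^{d})$ and
$\lambda,\theta>0$, the function
$\phi(\bx)=\E_{\bx}^{\epsilon}\int_{0}^{\infty}e^{-\lambda t}
G(\bx_{\epsilon}(\theta t))\,dt$ belongs to $C^{2}(\R^{d})$ and solves
$(\lambda-\theta\gen)\phi=G$.}

Indeed, solve the equation on the ball of radius $n$ with zero boundary
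values \cite[Theorem 6.14]{GT}. The solutions converge boundedly to
$\phi$ by It\^o's formula, and then locally in $C^{2}$ by the interior
Schauder estimate \cite[Corollary 6.3]{GT}.

\smallskip
\noindent\textbf{(E2)} \emph{If $B$ is the unit ball,
$u\in C^{2}(\overline{B})$, and $\bm{b}$ is a continuous vector field
with $|\bm{b}|\le M$, then}
\[
|\nabla u(\bm{0})|\,\le\,C(d,M)\,\big(\,\|\nabla u\|_{L^{2}(B)}
+\|\Delta u-\bm{b}\cdot\nabla u\|_{L^{\infty}(B)}\,\big)\;.
\]

With $\|u\|_{L^{2}(B)}$ in place of $\|\nabla u\|_{L^{2}(B)}$, this is
local boundedness combined with the interior $C^{1,\alpha}$ estimate
\cite[Theorems 8.17 and 8.32]{GT}. Subtracting the mean of $u$ and using
the Poincar\'e inequality gives the stated form.

\section{Main Result}\label{sec3}

We now introduce the objects of \cite{LS2} and state the theorem.

\subsection{Wells, valleys and saddle points}\label{sec31}

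Fix $H\in\R$ and put $\cH=\{U<H\}$. This bounded set has finitely many
components, since each contains a local minimum of $U$. Let $\cX$ be a
connected component of $\overline{\cH}$, and let $\cW_{i}$, $i\in S$, be
the components of $\cH$ contained in $\cX$. These are the \emph{wells},
and $\cX=\bigcup_{i\in S}\overline{\cW}_{i}$. The theorem in \cite{LS2}
is the case $\cX=\overline{\cH}$.

Let $\cM_{i}$ be the set of minimizers of $U$ on $\cW_{i}$, and define
\[
h\,=\,\min_{\cX}U\;,\qquad
S_{\star}\,=\,\Big\{i\in S:\min_{\cW_{i}}U=h\Big\}\;,\qquad
\nu_{i}\,=\,\sum_{\bm{m}\in\cM_{i}}
\frac{1}{\sqrt{\det\nabla^{2}U(\bm{m})}}\;.
\]
We assume $|S_{\star}|\ge2$. The \emph{valley} $\cV_{i}$ is the union of
the closed balls of radius $r_{0}$ around the points of $\cM_{i}$, where
$r_{0}>0$ is any radius such that $\cV_{i}\subset\cW_{i}$ for all $i$.
Put $\cV_{\star}=\bigcup_{i\in S_{\star}}\cV_{i}$.

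For $i\ne j$, let $\Sigma_{i,j}=\overline{\cW}_{i}\cap\overline{\cW}_{j}$.
By the implicit function theorem and the Morse lemma, every
$\bs\in\Sigma_{i,j}$ is a critical point of height $H$ whose Hessian
$\HH^{\bs}=\nabla^{2}U(\bs)$ has exactly one negative eigenvalue. With
$\LL^{\bs}=D\bl(\bs)$, the matrix $\HH^{\bs}+\LL^{\bs}$ also has exactly
one negative eigenvalue $-\mu^{\bs}$ (see Section \ref{sec61}). The
Eyring--Kramers constants are
\[
\omega^{\bs}\,=\,\frac{\mu^{\bs}}{2\pi\sqrt{-\det\HH^{\bs}}}\;,\qquad
\omega_{i,j}\,=\,\sum_{\bs\in\Sigma_{i,j}}\omega^{\bs}\;,\qquad
\omega_{i,i}\,=\,0\;.
\]

\subsection{Limiting Markov chain}\label{sec32}

Consider the random walk on $S$ with conductances $\omega_{i,j}$, which is
irreducible because $\cX$ is connected. Its Dirichlet form is
\begin{align*}
D(\ff,\fg)\,&=\,\frac{1}{2}\sum_{i,j\in S}\omega_{i,j}\,
[\ff(j)-\ff(i)]\,[\fg(j)-\fg(i)]\\
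&=\,-\sum_{i\in S}\ff(i)\sum_{j\in S}\omega_{i,j}\,[\fg(j)-\fg(i)]\;.
\end{align*}
For $A\subset S_{\star}$, let $\fh_{A}(k)$ be the probability that the
walk started at $k\in S$ first meets $S_{\star}$ at a point of $A$. Then
$\capa(A)=D(\fh_{A},\fh_{A})$ is the capacity between $A$ and
$S_{\star}\setminus A$. For distinct $i,j\in S_{\star}$, put
\[
\beta_{i,j}\,=\,\frac{1}{2}\,\big[\,\capa(\{i\})+\capa(\{j\})
-\capa(\{i,j\})\,\big]\;,
\]
and let $\beta_{i,i}=0$. The limiting chain $\mathbf{y}(\cdot)$ on
$S_{\star}$ has jump rates $\ry(i,j)=\beta_{i,j}/\nu_{i}$. We write
$L_{\mathbf{y}}$ for its generator, $\mathbf{Q}_{i}$ for its law when it
starts at $i$, and $\ry(i)=\sum_{j}\ry(i,j)$.

We need one identity. If $\fu:S\to\R$ is harmonic for the walk on
$S\setminus S_{\star}$, then
\begin{equation}\label{e_trace}
\sum_{j\in S}\omega_{i,j}\,[\fu(j)-\fu(i)]
\,=\,-D(\fh_{\{i\}},\fu)
\,=\,\sum_{j\in S_{\star}}\beta_{i,j}\,[\fu(j)-\fu(i)]
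\qquad\text{for }i\in S_{\star}\;.
\end{equation}
The first equality follows from the second formula for $D$. For the other,
$\fh_{\{i,j\}}=\fh_{\{i\}}+\fh_{\{j\}}$ gives
$\beta_{i,j}=-D(\fh_{\{i\}},\fh_{\{j\}})$ for $j\ne i$, and harmonicity
gives $\fu-\fu(i)=\sum_{j\in S_{\star}}[\fu(j)-\fu(i)]\,\fh_{\{j\}}$.
Taking $\fu=\fh_{\{j\}}$ and $\fu=\fh_{\{i\}}$ in \eqref{e_trace} shows
that $\ry(i,j)\ge0$ and $\ry(i)>0$.

\subsection{Convergence of the order process}\label{sec33}

Let $\theta_{\epsilon}=e^{(H-h)/\epsilon}$ and
$\tx(t)=\bx_{\epsilon}(\theta_{\epsilon}t)$, and define
\[
T_{\epsilon}(t)\,=\,\int_{0}^{t}\one\{\tx(s)\in\cV_{\star}\}\,ds\;,\qquad
S_{\epsilon}(t)\,=\,\sup\{s\ge0:T_{\epsilon}(s)\le t\}\;.
\]
Since $\cV_{\star}$ is closed, $\tx(S_{\epsilon}(t))\in\cV_{\star}$. With
$\Psi=i$ on $\cV_{i}$, the \emph{order process} is
\[
\mathbf{y}_{\epsilon}(t)\,=\,\Psi\big(\tx(S_{\epsilon}(t))\big)\;.
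\]
Let $\mathbf{Q}_{\pi}^{\epsilon}$ be its law on the Skorokhod space
$D([0,\infty),S_{\star})$ when $\bx_{\epsilon}(0)$ has law $\pi$. The next
two statements contain \cite[Theorems 3.4 and 3.5]{LS2}. The first says
that the time change removes little, and the second is the main theorem.

\begin{thm}\label{t_neg}
For each $t\ge0$,
\[
\lim_{\epsilon\to0}\,\sup_{\bx\in\cV_{\star}}\E_{\bx}^{\epsilon}
\Big[\int_{0}^{t}\one\{\tx(s)\notin\cV_{\star}\}\,ds\Big]\,=\,0\;.
\]
\end{thm}

\begin{thm}\label{t_main}
Let $i\in S_{\star}$, and let $(\pi_{\epsilon})_{\epsilon>0}$ be arbitrary
Borel probability measures on $\cV_{i}$. Then
$\mathbf{Q}_{\pi_{\epsilon}}^{\epsilon}\to\mathbf{Q}_{i}$ weakly as
$\epsilon\to0$.
\end{thm}

\section{Reduction to a Resolvent Equation}\label{sec4}

In this section, both theorems are deduced from one statement about the
resolvent.

\subsection{Convergence of the resolvent}\label{sec41}

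For $i\in S_{\star}$, fix a smooth function $\zeta_{i}$ with
$0\le\zeta_{i}\le\one_{\cV_{i}}$ and $\zeta_{i}=1$ near $\cM_{i}$. Given
$\lambda>0$ and $\ff:S_{\star}\to\R$, put
\begin{equation}\label{e_phi}
\fg=(\lambda-L_{\mathbf{y}})\ff\;,\qquad
G=\sum_{i\in S_{\star}}\fg(i)\,\zeta_{i}\;,\qquad
\phi_{\epsilon}(\bx)=\E_{\bx}^{\epsilon}
\Big[\int_{0}^{\infty}e^{-\lambda t}\,G(\tx(t))\,dt\Big]\;.
\end{equation}

\begin{thm}\label{t_res}
For every $\lambda>0$, $\ff:S_{\star}\to\R$ and $i\in S_{\star}$, we have
$\phi_{\epsilon}\to\ff(i)$ uniformly on $\cV_{i}$ as $\epsilon\to0$.
\end{thm}

This theorem is proved in Sections \ref{sec5} and \ref{sec6}.

\subsection{Proof of Theorem \ref{t_neg}}\label{sec42}

Take $\lambda=1$ and $\ff\equiv1$. Then $\fg\equiv1$ and
$G\le\one_{\cV_{\star}}$, so
\[
\E_{\bx}^{\epsilon}\Big[\int_{0}^{t}\one\{\tx(s)\notin\cV_{\star}\}\,ds\Big]
\,\le\,e^{t}\,\E_{\bx}^{\epsilon}
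\Big[\int_{0}^{\infty}e^{-s}\,(1-G)(\tx(s))\,ds\Big]
\,=\,e^{t}\,[1-\phi_{\epsilon}(\bx)]\;.
\]
By Theorem \ref{t_res}, this tends to $0$ uniformly on $\cV_{\star}$.
\qed

\subsection{Proof of Theorem \ref{t_main}}\label{sec43}

We begin with a single transition. Fix $\lambda>0$ and distinct
$j,k\in S_{\star}$, and let $\tau$ be the time at which $\tx(\cdot)$ hits
$\cV_{\star}\setminus\cV_{j}$. Choose
\[
\ff(j)=\frac{\ry(j,k)}{\lambda+\ry(j)}\;,\qquad\ff(k)=1\;,\qquad
\ff=0\ \text{ elsewhere}\;.
\]
Then $\fg(j)=0$, so $G(\tx(t))=0$ for $t<\tau$. The strong Markov property
gives $\phi_{\epsilon}(\bx)=\E_{\bx}^{\epsilon}
[e^{-\lambda\tau}\phi_{\epsilon}(\tx(\tau))]$. Applying Theorem
\ref{t_res} to both sides, we obtain
\begin{equation}\label{e_jump}
\E_{\bx}^{\epsilon}\big[\,e^{-\lambda\tau}\,
\one\{\tx(\tau)\in\cV_{k}\}\,\big]\,\longrightarrow\,
\frac{\ry(j,k)}{\lambda+\ry(j)}
\qquad\text{uniformly in }\bx\in\cV_{j}\;.
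\end{equation}

Now start the process from $\pi_{\epsilon}$. Put $\tau_{0}=0$, $I_{0}=i$,
and
\[
\tau_{n+1}=\inf\{t\ge\tau_{n}:\tx(t)\in\cV_{\star}\setminus\cV_{I_{n}}\}\;,
\qquad I_{n+1}=\Psi(\tx(\tau_{n+1}))\;.
\]
These times are finite by recurrence and tend to infinity by continuity
of the paths. Since \eqref{e_jump} is uniform, the strong Markov property
yields
\[
\E_{\pi_{\epsilon}}^{\epsilon}\Big[\prod_{m=1}^{n}
e^{-\lambda_{m}(\tau_{m}-\tau_{m-1})}\,\one\{I_{m}=i_{m}\}\Big]
\,\longrightarrow\,
\prod_{m=1}^{n}\frac{\ry(i_{m-1},i_{m})}{\lambda_{m}+\ry(i_{m-1})}
\]
for all $n\ge1$, $\lambda_{m}>0$ and $i_{m}\in S_{\star}$, where $i_{0}=i$.
The right-hand side is the same transform for the jump times and
successive states of $\mathbf{y}(\cdot)$ under $\mathbf{Q}_{i}$. By the
continuity theorem for Laplace transforms, $(\tau_{n},I_{n})_{n\ge0}$
converges in law to that sequence, in the product topology.

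For $\delta,t>0$, the probability that
$\tau_{n}-T_{\epsilon}(\tau_{n})>\delta$ and $\tau_{n}\le t$ tends to $0$,
by Theorem \ref{t_neg} and Markov's inequality. As $\tau_{n}$ converges in
law, it follows that $\tau_{n}-T_{\epsilon}(\tau_{n})\to0$ in probability.
Hence $(T_{\epsilon}(\tau_{n}),I_{n})_{n\ge0}$ has the same limit in law.

Finally, if $T_{\epsilon}(\tau_{n})\le t<T_{\epsilon}(\tau_{n+1})$, then
$\tau_{n}\le S_{\epsilon}(t)<\tau_{n+1}$, and so
$\mathbf{y}_{\epsilon}(t)=I_{n}$. Consider the map that sends a sequence
$(t_{n},i_{n})_{n\ge0}$ with $0=t_{0}\le t_{1}\le\cdots\to\infty$ to the
path equal to $i_{n}$ on $[t_{n},t_{n+1})$. It is continuous into
$D([0,\infty),S_{\star})$ at every sequence with strictly increasing
times, as a piecewise linear time change shows. The continuous mapping
theorem completes the proof. \qed

\section{Analysis of the Resolvent}\label{sec5}

Here we prove Theorem \ref{t_res}, except for one identity whose proof
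occupies Section \ref{sec6}. Fix $\lambda$ and $\ff$. By \eqref{e_phi} and
(E1),
\begin{equation}\label{e_res}
\theta_{\epsilon}\gen\phi_{\epsilon}\,=\,\lambda\phi_{\epsilon}-G\;,
\qquad|\phi_{\epsilon}|\le C\;,\qquad
|\gen\phi_{\epsilon}|\le C\,\theta_{\epsilon}^{-1}\;.
\end{equation}

\begin{notation}\label{n_sub}
The letters $C,c$ denote positive constants independent of $\epsilon$ and
of the space variable. Pick a point $\bm{m}_{i}\in\cM_{i}$ for each
$i\in S$. Every sequence $\epsilon\to0$ has a subsequence along which
\[
\fa(i)\,:=\,\lim\phi_{\epsilon}(\bm{m}_{i})
\]
exists for all $i\in S$. It suffices to prove Theorem \ref{t_res} along
such a subsequence, and all limits in $\epsilon$ are taken along it from
now on.
\end{notation}

The set $\{U\le H\}\setminus\cX$ consists of the other components of
$\overline{\cH}$ and the local minima of height $H$, so it is compact. We
can therefore fix a bounded open set $\cO\supset\cX$ such that $U>H$ on
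$\cO\setminus\cX$. Normalize the Gibbs measure as
\[
d\rho_{\epsilon}\,=\,(2\pi\epsilon)^{-d/2}\,e^{(h-U)/\epsilon}\,d\bx\;,
\qquad\text{so that}\qquad
\theta_{\epsilon}\,d\rho_{\epsilon}
\,=\,(2\pi\epsilon)^{-d/2}\,e^{(H-U)/\epsilon}\,d\bx\;.
\]
By Laplace's method, the restriction of $\rho_{\epsilon}$ to $\cO$
converges weakly to a measure carried by $\bigcup_{i\in S_{\star}}\cM_{i}$,
which gives mass $\nu_{i}$ to $\cM_{i}$ for $i\in S_{\star}$. Moreover,
\begin{equation}\label{e_high}
\theta_{\epsilon}\,\rho_{\epsilon}(\cK)\,\le\,C\,e^{-c/\epsilon}
\qquad\text{for each fixed compact set }\cK\subset\cO\setminus\cX\;.
\end{equation}

\subsection{Energy estimate and interior flatness}\label{sec51}

\begin{lem}\label{l_int}
For each $i\in S$, we have $\phi_{\epsilon}\to\fa(i)$ uniformly on compact
subsets of $\cW_{i}$.
\end{lem}

\begin{proof}
Take $\chi\in C_{c}^{\infty}(\cO)$ with $0\le\chi\le1$ and $\chi=1$ near
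$\cX$. Integrate the identity
$2\epsilon|\nabla\phi_{\epsilon}|^{2}
=\gen(\phi_{\epsilon}^{2})-2\phi_{\epsilon}\gen\phi_{\epsilon}$ against
$\chi\,\theta_{\epsilon}\,d\rho_{\epsilon}$. By \eqref{e_dual},
\eqref{e_res} and \eqref{e_high},
\begin{equation}\label{e_energy}
2\epsilon\,\theta_{\epsilon}\int_{\cX}|\nabla\phi_{\epsilon}|^{2}\,
d\rho_{\epsilon}\,\le\,
\theta_{\epsilon}\int\phi_{\epsilon}^{2}\,(\adj\chi)\,d\rho_{\epsilon}
+C\rho_{\epsilon}(\cO)\,\le\,C\;.
\end{equation}
Let $\bx$ range over a compact subset of $\cW_{i}$. For small $\epsilon$,
the ball $B(\bx,\epsilon)$ lies in $\cW_{i}\cap\{U\le H-c\}$. The function
$u(\bz)=\phi_{\epsilon}(\bx+\epsilon\bz)$ satisfies
\[
\Delta u(\bz)-(\nabla U+\bl)(\bx+\epsilon\bz)\cdot\nabla u(\bz)
\,=\,\epsilon\,(\gen\phi_{\epsilon})(\bx+\epsilon\bz)\;.
\]
Hence (E2), \eqref{e_res} and \eqref{e_energy} give
\[
|\nabla\phi_{\epsilon}(\bx)|^{2}\,\le\,
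C\epsilon^{-d}\,\|\nabla\phi_{\epsilon}\|_{L^{2}(B(\bx,\epsilon))}^{2}
+C\theta_{\epsilon}^{-2}\,\le\,
C\epsilon^{-d/2-1}e^{-c/\epsilon}+C\theta_{\epsilon}^{-2}\;.
\]
Thus $\nabla\phi_{\epsilon}\to0$ locally uniformly on the connected open
set $\cW_{i}$, while $\phi_{\epsilon}(\bm{m}_{i})\to\fa(i)$.
\end{proof}

\subsection{Flatness up to the saddle level}\label{sec52}

The maximum principle extends Lemma \ref{l_int} to the whole well.

\begin{prop}\label{p_flat}
For each $i\in S$, there exist $C>0$ and $\delta_{\epsilon}\to0$ such that
\[
|\phi_{\epsilon}(\bx)-\fa(i)|\,\le\,\delta_{\epsilon}
+C\exp\frac{U(\bx)-H}{2\epsilon}
\qquad\text{for all }\bx\in\cW_{i}\cup\{U\ge H\}\;.
\]
\end{prop}

\begin{proof}
Choose $\eta>0$ such that $U$ has no critical value in $[H-\eta,H)$. Then
\[
|\nabla U|^{2}\,\ge\,c\,(H-U)\qquad\text{on }\{H-\eta\le U\le H\}\;.
\]
Indeed, near a critical point $\bs$ of height $H$ we have
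$|\nabla U(\bx)|\ge c|\bx-\bs|$ and $H-U(\bx)\le C|\bx-\bs|^{2}$, and
elsewhere the bound follows from compactness. Let
$F=\exp\frac{U-H}{2\epsilon}$. Since $\bl\cdot\nabla U=0$, there is a
constant $A$ such that
\[
\gen F\,=\,\Big(\frac{\Delta U}{2}-\frac{|\nabla U|^{2}}{4\epsilon}\Big)F
\,\le\,-F\qquad\text{on }\
\cA:=\cW_{i}\cap\{H-\eta<U<H-A\epsilon\}\;.
\]
Let $\delta_{\epsilon}$ be the maximum of $|\phi_{\epsilon}-\fa(i)|$ on the
compact set $\cW_{i}\cap\{U\le H-\eta\}$. It tends to $0$ by Lemma
\ref{l_int}. Consider
\[
u_{\pm}\,=\,\delta_{\epsilon}+C_{1}F\pm(\phi_{\epsilon}-\fa(i))\;.
\]
We have $F\ge\theta_{\epsilon}^{-1}$ on $\cW_{i}$, and $F\ge e^{-A/2}$ on
$\{U\ge H-A\epsilon\}$. So, by \eqref{e_res}, a large constant $C_{1}$
makes $\gen u_{\pm}\le0$ on $\cA$ and $u_{\pm}\ge0$ on
$(\cW_{i}\setminus\cA)\cup\{U\ge H\}$. The latter set contains
$\partial\cA$. By the weak maximum principle, $u_{\pm}\ge0$ on $\cA$ as
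well.
\end{proof}

\subsection{Identification of the limit}\label{sec53}

The values $\fa(i)$ are determined by the following balance of fluxes.

\begin{prop}\label{p_flux}
For each $i\in S$,
\[
\sum_{j\in S}\omega_{i,j}\,[\fa(j)-\fa(i)]\,=\,
\begin{cases}
\nu_{i}\,[\lambda\fa(i)-\fg(i)] & \text{if }i\in S_{\star}\;,\\
0 & \text{if }i\notin S_{\star}\;.
\end{cases}
\]
\end{prop}

We first show that this proposition implies the theorem.

\begin{proof}[Proof of Theorem \ref{t_res}]
By Proposition \ref{p_flux}, $\fa$ is harmonic on $S\setminus S_{\star}$.
By \eqref{e_trace} and the same proposition, its restriction
$\fa_{\star}$ to $S_{\star}$ satisfies
$L_{\mathbf{y}}\fa_{\star}=\lambda\fa_{\star}-\fg$. Since
$\lambda-L_{\mathbf{y}}$ is invertible, $\fa_{\star}=\ff$. Now apply Lemma
\ref{l_int} to the compact sets $\cV_{i}$.
\end{proof}

\section{Test Function and Proof of Proposition \ref{p_flux}}\label{sec6}

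We test \eqref{e_res} against a smooth approximation of the indicator of
$\cW_{i}$. In the first two subsections, we fix $\bs\in\Sigma_{i,j}$ and
mostly omit the superscript $\bs$.

\subsection{Coordinates around a saddle point}\label{sec61}

Expanding $\bl\cdot\nabla U=0$ at $\bs$ gives $\bl(\bs)=0$ at first order
and $\HH\bz\cdot\LL\bz=0$ at second order. Thus $\HH\LL$ is
skew-symmetric, and
\begin{equation}\label{e_alg}
\HH\bz\cdot(\HH+\LL)\bz\,=\,|\HH\bz|^{2}\;,\qquad
(\HH-\LL)^{\top}\HH\,=\,\HH\,(\HH+\LL)\;.
\end{equation}
This justifies the definition of $\mu$. Indeed, $\LL\HH^{-1}$ is
skew-symmetric, so
$\det(\HH+\LL)=\det(\mathbb{I}+\LL\HH^{-1})\det\HH<0$, and $\HH+\LL$ has a
negative eigenvalue. By \eqref{e_alg}, the form $\bz\cdot\HH\bz$ increases
strictly along non-zero solutions of $\dot{\bz}=(\HH+\LL)\bz$. It is
therefore negative definite on the stable subspace of this equation, which
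must then be a line.

Let $\be$ be an eigenvector of $\HH+\LL$ for $-\mu$, scaled so that
$\bv:=-\HH\be/\mu$ is a unit vector. By \eqref{e_alg}, $\bv\cdot\be=1$ and
$(\HH-\LL)^{\top}\bv=-\mu\bv$. We write points of $\R^{d}$ as
\[
\bz\,=\,s\,\be+\by\;,\qquad s=\bv\cdot\bz\;,\quad\by\in\bv^{\perp}\;.
\]
In these coordinates,
\begin{equation}\label{e_coord}
d\bz=ds\,d\by\;,\qquad
\bz\cdot\HH\bz=-\mu s^{2}+\by\cdot\HH\by\;,\qquad
\bv\cdot(\HH-\LL)\bz=-\mu s\;.
\end{equation}
By the first two identities, the form $\by\cdot\HH\by$ on $\bv^{\perp}$ is
positive definite with determinant $-\det\HH/\mu$. Hence
\begin{equation}\label{e_gauss}
(2\pi)^{-d/2}\int_{\bv^{\perp}}e^{-\by\cdot\HH\by/2}\,d\by
\,=\,\omega^{\bs}\,\sqrt{2\pi/\mu}\;.
\end{equation}
Define the open cylinder $\cC_{r}=\{\bs+s\be+\by:|s|<r,\ |\by|<r\}$.

\begin{lem}\label{l_geo}
After replacing $(\be,\bv)$ by $(-\be,-\bv)$ if necessary, the following
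hold for all small $r>0$ and all $\bx=\bs+s\be+\by\in\cC_{2r}$.
\begin{enumerate}
\item $U(\bx)-H\ge c|\by|^{2}-Cs^{2}$.
\item If $U(\bx)<H$, then either $s>0$ and $\bx\in\cW_{i}$, or $s<0$ and
$\bx\in\cW_{j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Taylor's formula and \eqref{e_coord} give (1), and also $U(\bs+s\be)<H$
for $0<|s|<2r$. By continuity of the Hessian, $U$ is convex in $\by$ on
$\cC_{2r}$. Thus the slice of $\cH\cap\cC_{2r}$ at a given $s$ is empty if
$s=0$, and otherwise it is convex and contains $\bs+s\be$. It follows that
$\cH\cap\cC_{2r}$ has exactly two components, distinguished by the sign of
$s$. Since $\cC_{2r}$ meets both $\cW_{i}$ and $\cW_{j}$, one component
lies in each.
\end{proof}

\subsection{Computation at a saddle point}\label{sec62}

For $R\ge1$, let $\kappa=\kappa_{R}$ be a smooth even function which is
non-increasing on $[0,\infty)$, equals $1$ on $[-R,R]$, and vanishes
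outside $[-R-1,R+1]$. Define
\[
P(s)\,=\,\frac{1}{N_{R}}\int_{-\infty}^{s}\kappa(t)\,e^{-\mu t^{2}/2}\,dt\;,
\qquad
p_{\epsilon}(\bx)\,=\,P\Big(\frac{\bv\cdot(\bx-\bs)}{\sqrt{\epsilon}}\Big)\;,
\]
where $N_{R}$ is chosen so that $P(\infty)=1$. Then
$N_{R}\to\sqrt{2\pi/\mu}$ as $R\to\infty$, and
\begin{equation}\label{e_ode}
P''(s)+\mu s\,P'(s)\,=\,N_{R}^{-1}\,\kappa'(s)\,e^{-\mu s^{2}/2}\;.
\end{equation}
Constants that depend on $R$ are written $C_{R}$.

\begin{lem}\label{l_saddle}
Let $r$ be as in Lemma \ref{l_geo}, and put
$J_{\epsilon,R}^{\bs}=\theta_{\epsilon}\int_{\cC_{r}}
\phi_{\epsilon}\,(\adj p_{\epsilon})\,d\rho_{\epsilon}$. Then
\[
\lim_{R\to\infty}\,\limsup_{\epsilon\to0}\,
\big|\,J_{\epsilon,R}^{\bs}-\omega^{\bs}\,[\fa(j)-\fa(i)]\,\big|\,=\,0\;.
\]
\end{lem}

\begin{proof}
Fix $R$, and substitute $\bx=\bs+\sqrt{\epsilon}\,\bz$ with
$\bz=s\be+\by$. This gives
$J_{\epsilon,R}^{\bs}=\int\phi_{\epsilon}(\bx)\,k_{\epsilon}(\bz)\,d\bz$,
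where
\[
k_{\epsilon}(\bz)\,=\,\frac{\one_{\cC_{r}}(\bx)}{(2\pi)^{d/2}}\,
\Big[\,P''(s)-\frac{\bv\cdot(\nabla U-\bl)(\bx)}{\sqrt{\epsilon}}\,P'(s)\,\Big]
\,e^{(H-U(\bx))/\epsilon}\;.
\]
For fixed $\bz$, Taylor's formula and \eqref{e_coord} show that
\begin{equation}\label{e_taylor}
\frac{\bv\cdot(\nabla U-\bl)(\bx)}{\sqrt{\epsilon}}\,\to\,-\mu s\;,\qquad
\frac{U(\bx)-H}{\epsilon}\,\to\,\frac{\by\cdot\HH\by-\mu s^{2}}{2}\;.
\end{equation}
Therefore, by \eqref{e_ode}, $k_{\epsilon}$ converges pointwise to
\[
k(\bz)\,=\,\frac{\kappa'(s)\,e^{-\by\cdot\HH\by/2}}{(2\pi)^{d/2}\,N_{R}}\;.
\]
On $\cC_{r}$ we have $|(\nabla U-\bl)(\bx)|\le C|\bx-\bs|$. Together with
Lemma \ref{l_geo}(1), this gives
\[
|k_{\epsilon}(\bz)|\,\le\,C_{R}\,\one\{|s|\le R+1\}\,(1+|\by|)\,
e^{-c|\by|^{2}}\;.
\]
By dominated convergence, $k_{\epsilon}\to k$ in $L^{1}(\R^{d})$. As
$\phi_{\epsilon}$ is uniformly bounded, we may replace $k_{\epsilon}$ by
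$k$.

Put $a(\bz)=\fa(i)$ for $s>0$ and $a(\bz)=\fa(j)$ for $s\le0$. The
function $\kappa'$ has integral $1$ over $s<0$ and $-1$ over $s>0$. So, by
\eqref{e_gauss},
\begin{equation}\label{e_mass}
\int a\,k\,d\bz\,=\,\frac{\sqrt{2\pi/\mu}}{N_{R}}\;
\omega^{\bs}\,[\fa(j)-\fa(i)]\;.
\end{equation}
Now fix $\bz$ with $k(\bz)\ne0$, so that $|s|\ge R$. For small $\epsilon$,
Lemma \ref{l_geo}(2) places $\bx$ in $\cW_{i}\cup\{U\ge H\}$ if $s>0$, and
in $\cW_{j}\cup\{U\ge H\}$ if $s<0$. By Proposition \ref{p_flat} and
\eqref{e_taylor},
\[
\limsup_{\epsilon\to0}|\phi_{\epsilon}(\bx)-a(\bz)|
\,\le\,C\,e^{(\by\cdot\HH\by-\mu R^{2})/4}\;.
\]
Since $\int|\kappa'|=2$ and $N_{R}\ge c$, the reverse Fatou lemma yields
\[
\limsup_{\epsilon\to0}\Big|\,J_{\epsilon,R}^{\bs}-\int a\,k\,d\bz\,\Big|
\,\le\,C\,e^{-\mu R^{2}/4}\int_{\bv^{\perp}}e^{-\by\cdot\HH\by/4}\,d\by\;.
\]
Let $R\to\infty$ here and in \eqref{e_mass}.
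\end{proof}

\subsection{Gluing and conclusion}\label{sec63}

\begin{proof}[Proof of Proposition \ref{p_flux}]
Fix $i\in S$, and let $\bs$ range over $\bigcup_{j\ne i}\Sigma_{i,j}$. By
Lemma \ref{l_geo}(2), this union is disjoint, and we orient each
$\bv^{\bs}$ toward $\cW_{i}$. Take $r$ as in that lemma, so small that the
cylinders $\cC_{2r}^{\bs}$ are disjoint subsets of
$\cO\setminus\cV_{\star}$. With $\cC=\bigcup_{\bs}\cC_{r}^{\bs}$, the set
$\cX\setminus\cC$ is the union of the disjoint compact sets
\[
\cK_{1}\,=\,\overline{\cW}_{i}\setminus\cC\;,\qquad
\cK_{0}\,=\,\bigcup_{j\ne i}\overline{\cW}_{j}\setminus\cC\;.
\]
Choose $[0,1]$-valued cutoffs $\chi^{\bs}\in C_{c}^{\infty}(\cC_{2r}^{\bs})$
and $\chi\in C_{c}^{\infty}(\cO)$ such that $\chi^{\bs}=1$ on
$\cC_{r}^{\bs}$, $\chi=1$ near $\cK_{1}$, and $\chi=0$ near $\cK_{0}$. For
fixed $R$, the test function is
\[
Q_{\epsilon}\,=\,\sum_{\bs}\chi^{\bs}\,p_{\epsilon}^{\bs}
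+\Big(1-\sum_{\bs}\chi^{\bs}\Big)\,\chi\;.
\]
It is smooth, takes values in $[0,1]$, is supported in a fixed compact
subset of $\cO$, and equals $p_{\epsilon}^{\bs}$ on $\cC_{r}^{\bs}$.

By Lemma \ref{l_geo}(2), the function $\bv^{\bs}\cdot(\bx-\bs)$ is
non-negative on $\cK_{1}\cap\supp\chi^{\bs}$ and non-positive on
$\cK_{0}\cap\supp\chi^{\bs}$. By Lemma \ref{l_geo}(1), it does not vanish
on these compact sets, because $U\le H$ and $\bx\ne\bs$ there. Recall that
$p_{\epsilon}^{\bs}$ passes from $0$ to $1$ within the slab
$|\bv^{\bs}\cdot(\bx-\bs)|\le(R+1)\sqrt{\epsilon}$. Hence there are open
sets $\cN_{1}\supset\cK_{1}$ and $\cN_{0}\supset\cK_{0}$, independent of
$\epsilon$, such that for small $\epsilon$,
\begin{equation}\label{e_Q}
Q_{\epsilon}=1\ \text{ on }\cN_{1}\;,\qquad
Q_{\epsilon}=0\ \text{ on }\cN_{0}\;.
\end{equation}
The open set $\cC\cup\cN_{0}\cup\cN_{1}$ covers $\cX$. So, outside $\cC$,
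the function $\adj Q_{\epsilon}$ is supported in a fixed compact subset of
$\cO\setminus\cX$, and it is bounded by $C_{R}\,\epsilon^{-1/2}$. By
\eqref{e_res}, \eqref{e_dual} and \eqref{e_high},
\[
\int Q_{\epsilon}\,(\lambda\phi_{\epsilon}-G)\,d\rho_{\epsilon}
\,=\,\theta_{\epsilon}\int\phi_{\epsilon}\,(\adj Q_{\epsilon})\,
d\rho_{\epsilon}\,=\,\sum_{\bs}J_{\epsilon,R}^{\bs}+o(1)
\qquad\text{as }\epsilon\to0\;.
\]
The integrand on the left is uniformly bounded. Near $\cM_{j}$,
$j\in S_{\star}$, it converges uniformly to
$\one\{j=i\}\,[\lambda\fa(j)-\fg(j)]$, by \eqref{e_Q} and Lemma
\ref{l_int}. By Laplace's method, the left-hand side therefore tends to
$\nu_{i}[\lambda\fa(i)-\fg(i)]$ if $i\in S_{\star}$, and to $0$ otherwise.
This limit does not depend on $R$. Letting $R\to\infty$ and applying Lemma
\ref{l_saddle} proves the proposition.
\end{proof}

\end{document}
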